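\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\db{\overline\partial}
\def\ux{\underline x}\def\uy{\underline y}\def\uz{\underline z}
\def\pf{\noindent{\bf Proof:} }
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Absence of lower bounds for real rational pseudo-holomorphic curves in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

Let $n\ge5$ and $j\ge2$. We count the real rational $J$-holomorphic curves of degree $(n-1)j+1$ through a real configuration of $(n+1)j+2$ points of $\C P^n$. If one of the points is real, this number takes every value of the right parity, even for $J$ arbitrarily close to the standard structure. So Welschinger's lower bounds have no analogue in these dimensions. If no point is real and $n$ is odd, the known lower bound is sharp. We also prove an exponential lower bound for algebraic curves which fails for pseudo-holomorphic ones.

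\section*{Introduction}

Equip $\C P^n$ with the Fubini--Study form and the complex conjugation. A tame almost complex structure $J$ is {\it real} if the conjugation is $J$-antiholomorphic. When $(n+1)(d-1)=(n-1)(k-2)$, finitely many rational $J$-holomorphic curves of degree $d$ pass through $k$ points in general position, and their number $N_d$ is a Gromov--Witten invariant. The solutions of this equation include
\[ d=(n-1)j+1,\qquad k=(n+1)j+2 . \]
For even $n$ there are no others, and for $n=3$ these are the odd degrees. If $J$ and the configuration $\ux$ are real, some number $R_d(\ux,J)\equiv N_d \bmod 2$ of the curves are real. How small can it be?

For $n=2,3$, Welschinger \cite{W1,W2,W3} bounded it from below by an invariant signed count. With all points real this bound is logarithmically equivalent to $N_d$, see \cite{IKS,BM}. The first version of \cite{W3} treated all dimensions but had to be restricted to six-manifolds, and the question was raised again in \cite{W4}. The difficulty is a failure of orientability along reducible curves \cite{Cho,Sol}. For odd $n$ it was overcome in two ways. Georgieva \cite{Ge} and Farajzadeh Tehrani \cite{FT} obtained lower bounds, computed in \cite{GZ}, when no point is real. Solomon and Tukachinsky \cite{ST1,ST2} obtained non-trivial invariants with real points, by correcting the count with bounding chains. This left open whether real points impose any lower bound, through these invariants or by other means.

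We prove that for $n\ge5$ they impose none beyond parity, see Theorem \ref{main}. For odd $n$ we determine the minimum of $R_d$ for every number of real points, see Corollary \ref{cormin}. The standard complex structure is more rigid. For instance, at least $4248$ real algebraic rational curves of degree $11$ pass through any $16$ generic points of $\R P^6$, whereas there may be no $J$-holomorphic one, see \S\ref{subalg}. The closest earlier examples are those of Mikhalkin and Koll\'ar \cite{Ko}: configurations in $\C P^3$ lying on no real rational curve of the relevant even degree.

We use structures $J$ for which a linear projection to the plane stays holomorphic. The curves to be counted are then the zeros of a section of a vector bundle over a connected manifold of real algebraic plane curves. This is set up in the first two sections, and the results are stated in the third. In the last section we cancel two zeros of opposite signs, in the manner of Whitney \cite{Wh}, and we create two zeros of the same sign near a curve containing a conic. The main work is to do so without producing any other curve.

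\section{Preliminaries}

We fix $n\ge5$, $j\ge2$ and $d,k$ as above, and set $m=2j-1$, $a=n-2$. Then
\[ k-d=m+2,\qquad 2k-4=(n+1)(m+1),\qquad k\ge 3(m+1)+2 . \]
Write the points of $X=\C P^n$ as $[y:v]$ with $y\in\C^3$, $v\in\C^a$. The complement of $\Lambda=\{y=0\}$ is the total space of the Hermitian bundle $\pi:E={\cal O}(1)^a\to\C P^2$. We fix a generic real configuration $\ux$ of points $x_i=[y_i:v_i]$, $1\le i\le k$, exactly $r$ of which are real. Conjugation permutes the vectors $(y_i,v_i)$ by an involution $\tau$. Stable maps \cite{FP} have genus zero and $k$ marked points $z_i$, and the real structure of a real one permutes the $z_i$ by $\tau$. Since $r\equiv k\not\equiv d \bmod 2$, a smooth real source always has real points.

\subsection{Real stable maps to the plane}

Let $c=(\Sigma,\uz,u)$ be a real stable map of degree $d$ to $\C P^2$ with $u(z_i)=y_i$. We call it {\it ordinary} if $\Sigma$ is smooth, $u$ is an immersion and each $y_i$ has a single preimage. We call it {\it special} if these conditions hold with exactly one of the following exceptions.
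\begin{itemize}
\item[(a)] $du$ has a simple zero at one real unmarked point $z_*$.
\item[(b)] One real $y_i$ has two preimages. We set $z_*=z_i$.
\item[(c)] $\Sigma$ has two real components, with transverse images at the node $z_*$. One of them, the {\it bubble}, is a line carrying two marked points.
\item[(d)] The same, the bubble being a smooth conic carrying three marked points.
\end{itemize}
The {\it main component} is the one which is not a bubble. It is mapped birationally. Let $\widehat F$ be the space of ordinary and special maps, and $F\subset\widehat F$ the complement of those of type (d).

We describe these spaces by residues, as in Gale duality \cite{EP}. In an affine coordinate, a map of degree $d$ from $\C P^1$ with $u(z_i)=y_i$ reads
\[ u(z)=\Big[\sum_i\frac{\lambda_iy_i}{z-z_i}\Big],\qquad \lambda_i\ne0,\qquad \sum_i\lambda_iz_i^ly_i=0\quad(0\le l\le m). \]
Let $V\subset\Sym^m\C^2$ be the cone of non-zero $m$-th powers and $\ell_i=\lambda_i(1,z_i)^m\in V$. As $m$ is odd, $\R V\cong\R^2\setminus\{0\}$. So the real tuples $(\ell_i)$ form an oriented manifold $Y\cong(\R^2\setminus\{0\})^r\times V^{(k-r)/2}$. Our equations say that
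\[ \Phi(\ell)=\sum_i y_i\otimes\ell_i\in\R^3\otimes\Sym^m\R^2 \]
vanishes, and two solutions define the same stable map when they differ by $GL_2(\R)$.

Let $I$ be a $\tau$-invariant set of two or three indices, and write $z_i=z_*+\epsilon\zeta_i$ for $i\in I$. At $\epsilon=0$ the formula for $u$ gives the main component, and $\sum_I\lambda_iy_i/(\zeta-\zeta_i)$ gives the bubble. Thus $F$ is an open subset of $\Phi^{-1}(0)/GL_2(\R)$. Near type (d) the same holds for $\widehat F$, with $Y$ replaced by its real blow-up along the codimension two locus where the three $z_i$ agree.

\begin{lemma}\label{conn}
1) $\widehat F$ is a real analytic manifold of dimension $a(m+1)$.

2) The maps of type (d) form a smooth hypersurface, which is not empty if $r\ge1$.

3) $F$ is connected.
\end{lemma}

\pf Allow some of the $\ell_i$, but not all, to vanish, while remembering the $z_i$. Allow also one set of at most three $z_i$ to coincide. If the non-zero $\ell_i$ lie over at most $m+1$ points, then $\Phi\ne0$, because $m+1$ non-proportional $m$-th powers are independent and so are any three $y_i$. Otherwise $\Phi$ is a submersion in the variable $\uy$. By Sard's theorem, $\Phi$ is transverse to zero on each stratum defined by vanishings and coincidences. Moreover, when $\uy$ varies, the zeros in a stratum form the real locus of a smooth irreducible variety. An algebraic condition of codimension $b$ on this variety has codimension at least $b$ for our generic $\uy$.

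This proves 1) and the smoothness in 2). If $r\ge1$ there is a $\tau$-invariant triple of indices. When the corresponding $z_i$ agree, $\Phi=0$ is a linear system in the $\lambda_i$ with more unknowns than equations. By transversality, a non-zero solution can be perturbed to one of type (d).

For 3), let $Z$ be the connected manifold of real tuples $\uz$ with at most one coincident pair. Let $Z'\subset Z$ be the set where $\lambda\mapsto\Phi$ is onto. Surjectivity fails when a non-zero triple $\psi$ of binary forms of degree $m$ satisfies $\psi(z_i)\cdot y_i=0$ for all $i$. The triples vanishing at exactly $b$ of the distinct points $z_i$ depend on $3(m+1-b)-1$ projective parameters, and each imposes at least $k-2b$ conditions on $\uy$. So $Z\setminus Z'$ has codimension at least $k-3(m+1)+1\ge3$. Over the connected manifold $Z'$ the solutions form a vector bundle of rank at least two, so that the non-zero ones form a connected space.

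A generic path in this space has all $\ell_i\ne0$, except at finitely many points where the $z_i$ are distinct and a single real $\ell_i$ vanishes. Near such a point, transversality in the other variables identifies the solutions having $\ell_i\neq0$ with the product of a ball and a punctured disc of $\R V$. This is connected, so the path can be pushed off. The solutions over $Z'$ are dense among those over $Z$ with all $\ell_i\ne0$, and the latter therefore form a connected manifold.

Finally, those which do not belong to $F$ have codimension at least two. Indeed, the generic solution with a coincidence is of type (c). For distinct $z_i$, base points occur in codimension two. The remaining non-ordinary maps lie on $k+1$ distinct irreducible divisors, where $du$ has a zero or $u(z_i)$ a second preimage. Their generic real points are of type (a) or (b), since the real points of the $i$-th divisor also lie on the $\tau(i)$-th. $\square$

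\subsection{The obstruction bundle}

For a real stable map $c$ through $\uy$, let $\Omega_c$ be the space of real sections of $\omega_\Sigma(\uz)\otimes u^*E^*$, where $\omega_\Sigma$ is the dualizing sheaf. Let $c\in\widehat F$. In the coordinates above, sections of $u^*E$ are functions $\sum w_i/(z-z_i)$ vanishing to order $m+2$ at infinity. Hence the elements of $\Omega_c$ read $\phi=P(z)dz$, where $P$ is a polynomial of degree at most $m$ with coefficients in $(\R^a)^*$. The form $\phi$ has a pole at a marked point or node exactly when $P$ is non-zero there, and it vanishes on the bubble exactly when $P(z_*)=0$. We get a bundle $\Omega$ over $\widehat F$, whose dual is associated with the representation $\R^a\otimes\Sym^m\R^2$. Its rank is $\dim\widehat F$.

\begin{lemma}\label{orient}
The line bundle $\det T\widehat F\otimes\det\Omega$ has an orientation over $F$ which is reversed across the hypersurface of maps of type (d).
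\end{lemma}

\pf Orient $Y$, the Lie algebra of $GL_2(\R)$, and $\R^{n+1}\otimes\Sym^m\R^2$. An element of negative determinant multiplies these orientations by $(-1)^r$, $1$ and $(-1)^{(n+1)j}$. The product is $(-1)^{r+k}=1$, which gives the orientation over $F$. The Jacobian of the blow-down of a locus of codimension two changes sign along the exceptional hypersurface. $\square$\\

A nondegenerate zero in $F$ of a section of $\Omega^*$ thus has a {\it sign}.

\section{Pseudo-holomorphic curves over plane curves}

\subsection{Sheared curves}

Let $[y:v_0]:\Sigma\to X$ be a real stable map of degree $d$ whose marked points lie in $\Sigma^\circ=\{y\ne0\}$, and let $u=[y]:\Sigma^\circ\to\C P^2$. Let $w$ be a bounded continuous real section of $u^*E$ and $v=v_0+w$. If the continuous map $[y:v]$ sends each $z_i$ to $x_i$, we call it a {\it sheared curve}. Its {\it projection} is $u$ and its {\it defect} is the distribution $\db v$ on $\Sigma^\circ$.

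\begin{lemma}\label{dbar}
Let $u$ be a holomorphic map of degree at most $d$ from a nodal curve of genus zero to $\C P^2$. Let $\eta$ be a measurable $(0,1)$-form with values in $u^*E$ and $|\eta|\le|du|$. Then $\eta=\db w$ for a continuous section $w$ bounded by a constant depending only on $d$ and $a$.
\end{lemma}

\pf Let $K(y,y'):E_{y'}\to E_y$ be multiplication by $\langle y,y'\rangle/|y'|^2$. It is holomorphic in $y$, has norm at most one and is the identity on the diagonal. On one component, set
\begin{equation}\label{cauchy}
w(z)=\frac1{2\pi i}\int_\C K(u(z),u(\zeta))\,\frac{d\zeta\wedge\eta(\zeta)}{\zeta-z}.
\end{equation}
Then $\db w=\eta$. In polar coordinates centred at $z$, we see that $|w(z)|$ is at most a constant times the average length of the images of the rays. These are algebraic arcs of bounded degree, so their lengths are bounded by Crofton's formula. We then match the values at the nodes by adding linear forms in $y$, one component after the other. $\square$\\

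If the data are real, averaging makes $w$ real.

\begin{lemma}\label{compact}
A sequence of sheared curves with $|\db v_\nu|\le C|du_\nu|$ has a subsequence converging to a sheared curve, whose defect is the weak limit of the defects away from the nodes. If the limit misses $\Lambda$, so do almost all terms, and the projections converge as stable maps.
\end{lemma}

\pf The map $u_\nu$ extends over the punctures of $\Sigma^\circ_\nu$. By Lemma \ref{dbar} we can choose the decompositions $v_\nu=v_{0,\nu}+w_\nu$ with $w_\nu$ uniformly bounded. A subsequence of the stable maps $[y_\nu:v_{0,\nu}]$ converges, and their marked points stay away from $\Lambda$. On compact subsets of the smooth part of the limit $\Sigma^\circ$, both $w_\nu$ and $\db w_\nu$ are bounded. So, after extraction, $w_\nu$ converges uniformly there to a bounded section $w$.

It remains to check continuity at a node of $\Sigma^\circ$. Take an annulus around the vanishing cycle which $u_\nu$ maps to a ball of radius $\epsilon$. Applied to the restriction of $\db w_\nu$ to this annulus, (\ref{cauchy}) gives a section of size $O(\epsilon)$, again by Crofton's formula. Its difference with $w_\nu$ is bounded and holomorphic, hence nearly constant far from the ends of the annulus. A node which persists is treated in the same way on each branch. $\square$

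\subsection{Regular forms}

By a {\it form} on $\C P^2$ we mean a continuous real $(0,1)$-form $\alpha$ with values in $E$ which vanishes near $\R P^2\cup\uy$. An {\it $\alpha$-curve} is a sheared curve with defect $u^*\alpha$. Define sections of $\Omega^*$ by
\[ T\alpha(c)(\phi)=\frac1{2\pi i}\int_\Sigma u^*\alpha\wedge\phi,\qquad
\sigma_\alpha(c)(\phi)=\sum_i\langle\Res_{z_i}\phi,x_i\rangle+T\alpha(c)(\phi). \]
They are smooth on $\widehat F$ if $\alpha$ is smooth, since $u^*\alpha$ vanishes near the nodes and marked points. By Serre duality, $c$ is the projection of an $\alpha$-curve if and only if $\sigma_\alpha(c)=0$. For $c\in\widehat F$ this curve is unique, because $u^*E(-\uz)$ is negative on each component.

We call a smooth form $\alpha$ {\it regular} if every $\alpha$-curve misses $\Lambda$ and projects to an ordinary map which is a nondegenerate zero of $\sigma_\alpha$. The zero form is regular since $\ux$ is generic. By Lemma \ref{compact}, a regular form has finitely many zeros, and it stays regular under $C^\infty$-small changes supported in a fixed compact set.

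The next statement is a variant of Gromov's graph construction \cite{Gr}. We denote the standard complex structure by $J_0$.

\begin{prop}\label{toJ}
Let $\alpha$ be regular, with $R$ zeros. There are real structures $J$ arbitrarily $C^\infty$-close to $J_0$, and real configurations with $r$ real points, through which pass exactly $R$ real $J$-holomorphic stable maps of degree $d$. These are irreducible, simple and transversely cut out.
\end{prop}

\pf Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to one near zero. Viewing $\alpha$ as having vertical values, set $J_M=J_0-2i\chi(|v|/M)\,\alpha\circ d\pi$, where $|v|$ is the norm in $E$. This is a real almost complex structure on $X$, equal to $J_0$ near $\Lambda$. A map $(u,v)$ to $E$ is $J_M$-holomorphic when $\db u=0$ and $\db v=\chi(|v|/M)u^*\alpha$. By Lemma \ref{dbar}, the real $J_M$-holomorphic stable maps through $\ux$ are sheared curves. By Lemma \ref{compact} they converge to $\alpha$-curves as $M\to\infty$. As these miss $\Lambda$, the two sets coincide for large $M$.

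An infinitesimal deformation of such a curve through $\ux$ projects to $\ker d\sigma_\alpha=0$, so it lies in $H^0(u^*E(-\uz))=0$. The index is zero, whence transversality. Finally, the automorphism $v\mapsto v/M$ turns $J_M$ into $J_0-2iM^{-1}\chi(|v|)\,\alpha\circ d\pi$, which tends to $J_0$. $\square$

\section{Statement of the results}

\subsection{Statements}

Recall that $R_d(\ux,J)$ is the number of real rational $J$-holomorphic curves of degree $d$ through $\ux$, and that $N_d$ is the number of complex ones for $J_0$.

\begin{theo}\label{main}
Let $n\ge5$, $j\ge2$, $d=(n-1)j+1$ and $k=(n+1)j+2$. Let $1\le r\le k$ with $r\equiv k \bmod 2$, and let $R\ge0$ with $R\equiv N_d \bmod 2$. Consider the pairs $(\ux,J)$ where $\ux$ is a real configuration of $k$ points of $\C P^n$, exactly $r$ of them real, and $J$ is a real structure in a given $C^\infty$-neighbourhood of $J_0$. Then $R_d(\ux,J)=R$ on a non-empty open set of such pairs.
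\end{theo}

For odd $n$ and $r=0$, the moduli space of real stable maps is orientable (Theorem 6.5 of \cite{Ge}, see also \cite{FT}). The degree $G_d$ of its evaluation map is invariant, so that $R_d(\ux,J)\ge|G_d|$ for generic pairs. In our degrees $G_d$ is odd, by Corollary 1.4 of \cite{GZ}, and hence so is $N_d$.

\begin{theo}\label{sharp}
For odd $n\ge5$ and $r=0$, the conclusion of Theorem \ref{main} holds with $R=|G_d|$.
\end{theo}

\begin{cor}\label{cormin}
Let $n,d,k$ be as in Theorem \ref{main}.

1) If $r\ge1$, the minimum of $R_d(\ux,J)$ over generic pairs is $0$ or $1$. In particular, no rule of signs gives an invariant count of absolute value greater than one.

2) If $n$ is odd, this minimum is $|G_d|$ for $r=0$ and $1$ for every $r>0$. $\square$
\end{cor}

\subsection{Comparison with the algebraic count}\label{subalg}

The next proof uses an Euler class in the same way as \cite{FK,OT}.

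\begin{theo}\label{alg}
Let $n\ge2$. At least $\binom{2n+3}{n+1}-3^{n+1}$ real algebraic rational curves of degree $2n-1$ pass through any $2n+4$ generic points of $\R P^n$. This bound is congruent to $N_{2n-1}$ modulo two.
\end{theo}

\pf Here $j=2$, $m=3$ and $k=2n+4$. Let $U$ be the tautological bundle of the Grassmannian of planes in $\R^k$, and let $l_i$ be the sections of $U^*$ given by the coordinates. Consider the section $\sum x_i\otimes l_i^3$ of $(\Sym^3U^*)^{n+1}$. The Grassmannian and this bundle are orientable, of dimension and rank $4n+4$. On the double cover of oriented planes, $\Sym^3U^*$ is the sum of two plane bundles of weights $1$ and $3$. Its Euler class is thus $\pm3e(U)^2$, and $e(U)^{k-2}$ has degree $\pm2$. So the Euler number of our bundle is $\pm3^{n+1}$.

Where the non-zero $l_i$ have at least four directions, the section is a submersion in $\ux$. For generic $\ux$ the zeros of this kind are nondegenerate, with the $l_i$ pairwise independent. By the residue description, applied in $\C P^n$, they are the real curves through $\ux$.

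At any other zero there are two or three directions, and the terms of each direction sum to zero. This requires $n+2$ indices in each direction. Hence there is exactly one such zero for each of the $\binom{2n+3}{n+1}$ partitions of the indices into halves $I,I'$. Near it, write $l_i^3=\lambda_ip^3+\mu_ip^2q+\cdots$ for $i\in I$, where $p,q$ are coordinates on the plane, and exchange $p,q$ for $i\in I'$. The map $l_i\mapsto(\lambda_i,\mu_i)$ has positive Jacobian for $i\in I$ and negative Jacobian for $i\in I'$. The action of $GL_2(\R)$ and the section linearize to the direct sum of two copies of the exact sequence $0\to\R\to\R^I\to\R^{n+1}\to0$ and two copies of the one for $I'$. So these zeros are nondegenerate. They all have the same sign, because each sequence occurs twice and permuting the factors of $(\R^2)^k$ preserves orientation. The signed count of real curves is therefore $\pm\binom{2n+3}{n+1}\pm3^{n+1}$. $\square$\\

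{\bf Examples:}

1) For $n=2$ and $n=3$ the bound is $8$ and $45$, the absolute values of Welschinger's invariants.

2) Through $14$ generic points of $\R P^5$ pass at least $987$ real algebraic rational curves of degree $9$. By Theorem \ref{main} there may be a single $J$-holomorphic one.

3) Through $16$ generic points of $\R P^6$ pass at least $4248$ real algebraic rational curves of degree $11$. By Theorem \ref{main} there may be no $J$-holomorphic one.

\section{Proof of Theorems \ref{main} and \ref{sharp}}

The zero form is regular, and its number of zeros is congruent to $N_d$. Theorem \ref{cancel} below removes two zeros of opposite signs. If $r\ge1$, Theorem \ref{create} adds two zeros of either prescribed sign. We can then also remove two zeros of the same sign, by first adding two of the other sign. So there is a regular form with $R$ zeros. Theorem \ref{main} follows from Proposition \ref{toJ}, since by Gromov compactness \cite{MS} the count is constant near the pair obtained there.

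Now let $n$ be odd and $r=0$. The real stable maps missing $\Lambda$ form a vector bundle over the real stable maps to the plane. Over $F$ we have the exact sequence
\[ 0\to H^0(u^*E)_\R\to\Big(\bigoplus_i E_{y_i}\Big)_\R\to\Omega_c^*\to0 . \]
The orientations defining $G_d$ therefore induce an orientation of $\det TF\otimes\det\Omega$ for which the signs of the zeros of $\sigma_0$ add up to $G_d$. As $F$ is connected, it agrees up to sign with that of Lemma \ref{orient}. Applying Theorem \ref{cancel} as long as possible leaves $|G_d|$ zeros, which proves Theorem \ref{sharp}. $\square$

\subsection{Arcs, boxes and companions}

Let $\alpha$ be regular. A vector $\xi\in T_c\widehat F$ induces a real meromorphic normal field $\xi^\perp$ along the main component. Let $K_c$ be the kernel of $\xi\mapsto\xi^\perp$. Smoothing a node produces a pole, since the branches are transverse. Hence $K_c=0$ except in two cases. In type (a), $K_c$ is spanned by $du(h)$, where $h$ is a real vector field with a simple pole at $z_*$. In type (d), it is the plane of deformations of the conic through its three points.

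We treat together two kinds of embedded analytic arcs $\gamma$, each with a function $f$. They are defined near a compact interval $\Delta$.
\begin{itemize}
\item[I.] $\gamma$ lies in $F$, the interior of $\Delta$ contains $[0,1]$, the points $\gamma(0),\gamma(1)$ are zeros of opposite signs, and $f(t)=t(1-t)$. There are finitely many special points, all with $0<t<1$.
\item[II.] $\gamma$ crosses the hypersurface of type (d) transversely at $t=0$, its other points are ordinary, and $f=1$.
\end{itemize}
We require that $\gamma$ contain no further zero, that $\dot\gamma\notin K_\gamma$, and that the images $C_t$ of the main components be pairwise distinct. An ordinary map is determined by its image, and a point of $F$ is determined by its main image up to finitely many choices. So by Lemma \ref{conn} a generic arc will do in case I, and a short one in case II.

A {\it box} is an open set $B\subset\C P^2$ with analytic coordinates $(\zeta,t,s)$, ranging in the product of a disc and two intervals, with the following properties. Each $C_{t'}$ meets $B$ exactly in $\{t=t',s=0\}$. The closure of $B$ avoids its conjugate, the points $y_i$, the bubbles along $\gamma$, and the images of the zeros which are not on $\gamma$. Forms defined in a box are always extended to its conjugate by reality.

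Almost every point of $C_{t_0}$ is the centre of a box. Indeed, the other $C_t$ meet $C_{t_0}$ in a countable union of analytic arcs and points. Outside this set and finitely many points, the family $(C_t)$ is an immersion with a single preimage, because $\dot\gamma^\perp\ne0$.

A {\it companion} of $c=\gamma(t)$ is a real stable map $c'\ne c$ of degree $d$ through $\uy$ with a component mapped onto $C_t$. Ordinary maps and those of type (a) have none. In types (b) and (c) there are finitely many, obtained by moving $z_*$ to the other preimage or to another intersection point with the line. In type (d), the rest of $c'$ is a conic or two lines, containing the three points of the bubble, together with constant components. These companions form finitely many families of dimension at most two. Further marked points may have left the main component, but at most one has done so, and it is real, unless $c'$ contains a smooth conic carrying five marked points.

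\begin{lemma}\label{miss}
If a component of a sheared curve projects onto $C_t$, then the curve misses $\Lambda$, and its projection is $\gamma(t)$ or a companion.
\end{lemma}

\pf Suppose that the projection has total degree $d-b$ with $b\ge1$. A non-constant component meeting $\Lambda$ loses degree under projection, so there are at most $b$ such components. On the other hand $\gamma(t)$ has a bubble, and at least $b$ of its points $y_i$ lie on no non-constant component of the projection. The corresponding $x_i$ and the main component then lie in $b+1$ different connected components of $\Sigma^\circ$. Each of these reaches $\Lambda$, a contradiction. $\square$

\subsection{Forms adapted to an arc}

Say that $\phi\in\Omega_c$ is {\it positive} on a form if this form is a sum of terms $\kappa\theta$, where $\kappa\ge0$ has compact support in a box and $\re\big(\frac1{2\pi i}u^*\theta\wedge\phi\big)>0$ on the preimage of that support.

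\begin{lemma}\label{prep}
After a small change of $\alpha$ which keeps the zeros and their signs, each special point $c=\gamma(t)$ has a smooth form $\beta_c$, supported in boxes, such that $T\beta_c(c)=\sigma_\alpha(c)$ and the following hold.

1) Some $\phi_c\in\Omega_c$ with $P(z_*)=0$ is positive on $\beta_c$. For each real marked point $z_i$, so is some element with $P(z_*)=P(z_i)=0$.

2) No sheared curve over a companion has defect $u^*(\alpha-\beta_c)$ on the main component and $u^*\alpha$ on the others. No conic has a lift with defect $u^*\alpha$ through five of the $x_i$.

3) The derivative of $\sigma_\alpha-T\beta_c$ maps $K_c$ injectively into the annihilator of $\phi_c$.
\end{lemma}

\pf We perturb by smooth forms vanishing on a fixed small neighbourhood of $\R P^2\cup\uy$, which contains no curve of degree at most $d$. A non-zero meromorphic form cannot vanish on an open set. So independent collections of real meromorphic forms on plane curves give independent functionals on these perturbations. In particular, the values of $\sigma_\alpha$ at the zeros and at the special points can be varied independently. We keep the former equal to zero.

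Choose centres of boxes $\zeta_1,\dots,\zeta_j$ in the upper half of the main component. Since $m+1=2j$, there are unique $b_l\in\C^a$ with
\[ \sigma_\alpha(c)(P\,dz)=\sum_l\re\langle P(\zeta_l),b_l\rangle , \]
and we may assume them generic. Let $q$ be a quadratic polynomial with real roots. On the multiples of $q$, the map $P\mapsto(\re\langle P(\zeta_l),b_l\rangle)_l\in\R^j$ is onto for generic $b_l$. To see this, take $b_1,\dots,b_{j-1}$ along the first coordinate axis and $b_j$ along the second, and use $j\ge2$. So for each of the finitely many $q$ needed in 1), some multiple of $q$ makes all $j$ numbers positive. Now replace each evaluation at $\zeta_l$ by integration against a concentrated bump function. A small correction of the $b_l$ restores the identity above, and gives $\beta_c$ satisfying 1). From now on we also keep $\sigma_\alpha$ fixed at the special points.

Let $c'$ be a companion, and view $\Omega_c$ and $\Omega_{c'}$ as spaces of forms on the image curves. We have $\dim\Omega_{c'}\ge\dim\Omega_c$. The two spaces differ, since the support and poles of a generic element of $\Omega_c$ determine $c$. Both are tensor products of $(\R^a)^*$ with a space of scalar forms, so $\Omega_c\cap\Omega_{c'}$ has codimension at least $a$ in $\Omega_{c'}$. The existence of the sheared curve in 2) thus imposes at least $a\ge3$ independent conditions on the perturbation. Companions depend on at most two parameters, so by Sard's theorem a generic perturbation excludes them all. It also excludes the finitely many conics through five points.

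For 3), let $v$ be the lift of the main component of $c$ with defect $u^*(\alpha-\beta_c)$. It is holomorphic near $z_*$, where we trivialize $E$. Its derivative $v'(z_*)$ is computed by forms having a double pole at $z_*$, so it can be varied freely.

In type (a), let $\varphi_\epsilon$ be the flow of $h$ outside a small disc around $z_*$. There, $v\circ\varphi_\epsilon$ solves the equation over the deformed curve to first order. By Stokes' formula, the derivative in 3) is $\phi\mapsto\pm\Res_{z_*}\langle\phi,dv(h)\rangle$. It kills $\phi_c$, and it is non-zero when $v'(z_*)\ne0$.

In type (d), let $Q$ be a conic through the three points, close to the bubble, with lift $v_Q$ and node $z_Q$. At the corresponding point of $\widehat F$ our section is
\[ \phi\mapsto\pm\langle\Res_{z_Q}\phi,D(Q)\rangle,\qquad D(Q)=v(z_Q)-v_Q(z_Q)\in\R^a . \]
As $D$ vanishes at the bubble, the derivative kills $\phi_c$, and it is injective if $D$ is an immersion. Along the pencil of conics through $u(z_*)$, the derivative of $D$ can be varied freely by forms which vanish on the bubble and are supported near one of its points. In a transverse direction it is varied freely by $v'(z_*)$. So $D$ is generically an immersion. $\square$\\

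Write $\sigma_\alpha(\gamma(t))=f(t)e_t$, where $e_t$ is smooth and nowhere zero. Choose a smooth family $\phi_t\in\Omega_{\gamma(t)}$ with $e_t(\phi_t)=1$, equal to a positive multiple of $\phi_c$ at the special points. Let $H_t\subset\Omega^*_{\gamma(t)}$ be its annihilator.

\begin{lemma}\label{beta}
There is a finite sum $\beta=\sum_B\beta_B$ of smooth forms supported in boxes such that, for $t\in\Delta$, $T\beta(\gamma(t))=e_t$ and $\phi_t$ is positive on each $\beta_B$. At a special point $c=\gamma(t)$, we have $f(t)\beta=\beta_c$ along $C_t$.
\end{lemma}

\pf By a partition of unity in $t$, it suffices to work near one value $t_0$. It even suffices to work at $t_0$, because positivity is open and a small error in $T\beta$ can be corrected by a small change of the $\theta$. At a special point we use $\beta_c$.

At another point, take a bump function $\kappa$ in a box where $\phi_{t_0}$ does not vanish. Take $\theta_0$ such that $\phi_{t_0}$ is positive on $\kappa\theta_0$ and $T(\kappa\theta_0)(\phi_{t_0})=1$. We may add to $\theta_0$ any $\theta$ with $\re(\frac1{2\pi i}u^*\theta\wedge\phi_{t_0})\equiv0$. An element of $\Omega_{\gamma(t_0)}$ killed by all these $T(\kappa\theta)$ is a pointwise real multiple of $\phi_{t_0}$ on an open set, hence a constant multiple. So these $T(\kappa\theta)$ fill $H_{t_0}$, and we can reach $e_{t_0}$. $\square$\\

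For a function $h(t,s)$, set $\beta[h]=\sum_Bh\beta_B$, where $h$ is read in the coordinates of each box. Take tubular coordinates $(t,\xi)$ around $\gamma$, with $\xi$ in the normal space $N_t$. Extend $\phi_t$ to a section $\phi$ of $\Omega$, and choose a metric on $\Omega^*$ with $e_t\perp H_t$. Positivity persists uniformly near $\gamma$. So there is a constant $C_1$ such that, on a fixed neighbourhood of $\gamma$,
\begin{equation}\label{cone}
h\ge0\quad\Longrightarrow\quad T\beta[h]\in\Gamma=\{\psi\in\Omega^*\ |\ |\psi|\le C_1\psi(\phi)\}.
\end{equation}
On the curve $(t,\xi)$, the box coordinates $(t',s)$ satisfy $|t'-t|+|s|=O(|\xi|)$ over the supports. So in case I there is a constant $C_0$ with the following property. If $f(t')$ takes both signs on this curve, then $t$ is within $O(|\xi|)$ of $0$ or $1$, and
\begin{equation}\label{ends}
|T\beta[h](t,\xi)|\le C_0|\xi|\qquad\text{whenever }|h|\le|f| .
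\end{equation}

Call a linear map $N_t\to\Omega^*_{\gamma(t)}$ {\it admissible} if it sends no non-zero vector to $\Gamma\cup-\Gamma$. Shrinking the component along $e_t$ retracts the admissible maps onto the isomorphisms $N_t\to H_t$. So they form two connected components, distinguished by orientation.

\begin{prop}\label{jet}
There is a regular form $\alpha_1$, equal to $\alpha$ outside the boxes and along the $C_t$, with the same zeros and signs, still satisfying Lemma \ref{prep} 2), and with the following property. The section $\rho=\sigma_{\alpha_1}-T\beta[f]$ vanishes along $\gamma$, and its normal derivative $A'_t$ is admissible for all $t\in\Delta$. In case I, $|A'_t\xi|>C_0|\xi|$ for $t=0,1$ and $\xi\neq0$. In case II, the orientation of $A'_t$ can be prescribed.
\end{prop}

\pf Let $A_t$ be the normal derivative of $\sigma_\alpha-T\beta[f]$, a section which vanishes along $\gamma$. We first choose a continuous admissible family $A_t+L_t$, with $L_t=0$ on $K_{\gamma(t)}$. At a special point both orientations are available, by Lemma \ref{prep} 3) and because $\dim K_c<\dim N_t$. This settles case II.

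In case I and for $t=0,1$, let $L_t$ be a large positive multiple of the $H_t$-component of $d\sigma_\alpha|_{N_t}$. This component is invertible since $d\sigma_\alpha(\dot\gamma)=f'(t)e_t$. So $A_t+L_t$ is admissible and satisfies the required inequality. Moreover $d\sigma_\alpha+\mu L_t$ is invertible for all $\mu\in[0,1]$. The two zeros have opposite signs, and so do $f'(0)$ and $f'(1)$. Hence $L_0$ and $L_1$ have the same orientation, and the family exists.

Next we realize $L_t$. If $\theta$ is supported in a box, $T(s\theta)$ vanishes along $\gamma$. We claim that its normal derivative at a given $t$ can be any linear map vanishing on $K_{\gamma(t)}$. This is a condition of Petri type, compare \cite{We}. Let $(\xi_l)$ be a basis of $T\widehat F$ modulo $\R\dot\gamma+K_{\gamma(t)}$, and set $\eta_l=\xi_l^\perp/\dot\gamma^\perp$. These are real rational functions, independent modulo constants. Up to a non-vanishing real factor, $ds(\xi_l)=\im\eta_l$. If the claim failed, there would be $\phi^l\in\Omega_{\gamma(t)}$, not all zero, with $\sum\im(\eta_l)\phi^l=0$ on a disc. Applying $\db$ gives $\sum\overline{\eta_l'(\zeta)}\,\phi^l(\zeta)=0$. Since $\zeta$ and $\overline\zeta$ can be treated as independent variables, all $\phi^l$ vanish, which proves the claim.

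By a partition of unity in $t$, we find a finite sum $\sum_Bs\theta_B$ whose transform has normal derivative as close to $L_t$ as we wish. The conditions above on admissibility, size and invertibility are open, so we rename this derivative $L_t$.

Finally we cut off. Let $\chi_\delta(s)\in[0,1]$ be smooth and even, equal to $1$ for $|s|\le\delta^2$ and to $0$ for $|s|\ge\delta$, with derivative $O(1/|\log\delta|)$ with respect to $\log|s|$. Set
\[ \alpha_1=\alpha+\sum_B\chi_\delta(s)\,s\,\theta_B . \]
Then $A_t'=A_t+L_t$. For $s=O(|\xi|)$ we have $|s|\,|\chi_\delta(s)-\chi_\delta(|\xi|)|=O(|\xi|/|\log\delta|)$, so that
\[ \sigma_{\alpha_1}(t,\xi)=\sigma_\alpha(t,\xi)+\chi_\delta(|\xi|)L_t\xi+O\big(|\xi|^2+|\xi|/|\log\delta|\big). \]
In case I, the invertibility of $d\sigma_\alpha+\mu L_t$ now shows that $\gamma(0)$ and $\gamma(1)$ keep their signs, and are the only zeros in neighbourhoods independent of small $\delta$. Near the other zeros nothing has changed. As $\alpha_1\to\alpha$ uniformly, Lemma \ref{compact} shows that there are no further $\alpha_1$-curves for small $\delta$. The same lemma preserves Lemma \ref{prep} 2) away from $c$, and on the companions near $c$ the two forms agree. $\square$

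\subsection{Subtracting a thin form}

Write $f=f_+-f_-$ with $f_\pm=\max(\pm f,0)$. In case I, let $g=f_+$. In case II, let $g$ be smooth, supported in the interior of $\Delta$, equal to $1-t^2$ near $0$, with $0\le g<1$ for $t\ne0$. With $\chi$ as in Proposition \ref{toJ}, set
\[ \alpha_2=\alpha_1-\beta[g(t)\chi(s/\epsilon)],\qquad\text{so that}\qquad \sigma_{\alpha_2}=\rho+T\beta[f-g\chi(s/\epsilon)] . \]
This change is not small, but its support is thin. Fix a neighbourhood $\cal U$ of $\gamma(\operatorname{supp}g)$, independent of $\epsilon$, on which (\ref{cone}) holds and
\begin{equation}\label{off}
\rho(t,\xi)\in\Gamma\cup-\Gamma\quad\Longrightarrow\quad\xi=0 .
\end{equation}
In case I we take it so thin that $|\rho|>C_0|\xi|$ whenever $f$ takes both signs on the curve. Proposition \ref{jet} allows both.

\begin{prop}\label{local}
For small $\epsilon$, every $\alpha_2$-curve either misses $\Lambda$ and projects into $\cal U$, or is one of the $\alpha_1$-curves whose projection is not on $\gamma$.
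\end{prop}

\pf Near the latter curves the form is unchanged. So by Lemma \ref{compact} it suffices to show that any limit of $\alpha_2$-curves as $\epsilon\to0$ is an $\alpha_1$-curve or projects to $\gamma(\operatorname{supp}g)$.

An irreducible complex curve which meets $\{s=0\}$ in a set of positive area has an open piece inside this analytic hypersurface. That piece follows the complex tangent lines, so the curve is some $C_t$. On all other components the limit defect is therefore $u^*\alpha_1$. On a component over $C_t$ it is $u^*\alpha_1-g(t)\sum\chi_Bu^*\beta_B$, with measurable functions $0\le\chi_B\le1$. By Lemma \ref{miss}, we only have to exclude that the projection is a companion of a special point $c=\gamma(t)$. Note that then $g(t)=f(t)>0$.

A conic with five marked points is excluded by Lemma \ref{prep} 2). Otherwise Lemma \ref{prep} 1) gives $\phi'\in\Omega_c$, positive on $\beta_c$ and zero on the bubble, with poles only at points which are still marked in the companion. The residue formula on the main component yields
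\[ 0=\sigma_{\alpha_1}(c)(\phi')-f(t)\sum_BT(\chi_B\beta_B)(\phi')=f(t)\sum_BT\big((1-\chi_B)\beta_B\big)(\phi'). \]
By positivity, $\chi_B=1$ almost everywhere where $u^*\beta_B\ne0$. The defect on the main component is thus $u^*(\alpha_1-\beta_c)$, which contradicts Lemma \ref{prep} 2). $\square$\\

We fix such an $\epsilon$ and write $\chi$ for $\chi(s/\epsilon)$.

\subsection{Cancelling two curves}

\begin{theo}\label{cancel}
Let $\alpha$ be a regular form with two zeros of opposite signs. There is a regular form whose zeros are the remaining ones, with the same signs.
\end{theo}

\pf We are in case I. On $\cal U$,
\[ \sigma_{\alpha_2}=\rho+T\beta[(1-\chi)f_+]-T\beta[f_-] . \]
Consider a zero $(t,\xi)$. If $f$ took both signs on this curve, (\ref{ends}) would contradict $|\rho|>C_0|\xi|$. So one of the last two terms vanishes, and (\ref{cone}) and (\ref{off}) give $\xi=0$. Along $\gamma$ the section is $-f_-e_t$. Its zero set in $\cal U$ is therefore $\gamma([0,1])$.

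Now replace $g$ by the smooth function $g_\nu=\frac12(f+\sqrt{f^2+\nu^2})>f$, which tends uniformly to $f_+$ as $\nu\to0$. The curves away from $\gamma$ are unaffected. By Lemma \ref{compact} and Proposition \ref{local}, any other curve projects close to $\gamma([0,1])$ for small $\nu$. On such a curve $\chi=1$, so that $\rho=T\beta[g_\nu-f]\in\Gamma$. Hence $\xi=0$, and then $g_\nu(t)=f(t)$, which is impossible. $\square$

\subsection{Passing through a conic}

\begin{theo}\label{create}
Let $r\ge1$, let $\alpha$ be regular and let $\varepsilon\in\{\pm1\}$. There is a regular form whose zeros are those of $\alpha$, with the same signs, together with two new zeros, both of sign $\varepsilon$.
\end{theo}

\pf We are in case II, which exists by Lemma \ref{conn}. On $\cal U$ we have $\sigma_{\alpha_2}=\rho+T\beta[1-g\chi]$. By (\ref{cone}) and (\ref{off}), its only zero there is $\gamma(0)$.

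Replace $g$ by $(1+\nu)g$ with $\nu>0$ small. By Lemma \ref{compact} and Proposition \ref{local}, all new curves project close to $\gamma(0)$. There the section equals
\[ \rho+T\beta[(1+\nu)t^2-\nu] . \]
For $\nu=0$, its derivative at $\gamma(0)$ has kernel $\R\dot\gamma$ and image $A'_0(N_0)$, which is transverse to $e_0\in\Gamma$. Along $\gamma$ the section is $((1+\nu)t^2-\nu)e_t$. So this is a fold, unfolded transversely by $\nu$. It has exactly two zeros, both nondegenerate, at $t=\pm\sqrt\nu+O(\nu)$ and $\xi=O(\nu)$.

These zeros are ordinary maps, on opposite sides of the hypersurface of type (d). Their Jacobians have opposite signs for an orientation which is continuous near $\gamma(0)$. By Lemma \ref{orient}, they have the same sign as zeros in $F$. This common sign changes with the orientation of $A'_0$, which Proposition \ref{jet} lets us choose. $\square$

\begin{rem}\rm
The hypothesis $n\ge5$ was used for the connectedness of $F$ and the existence of type (d) in Lemma \ref{conn}, and to exclude companions in Lemma \ref{prep}. We do not settle the case of $\C P^4$, nor, for odd $n$, the degrees corresponding to half-integer $j$. We also do not know whether the algebraic bound of Theorem \ref{alg} has an analogue for $j\ge3$ when $n\ge4$. For $n\ge5$, Theorem \ref{main} shows that a proof would have to distinguish $J_0$ from all its neighbourhoods.
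\end{rem}

\end{document}
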